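# A short construction of a compact homogeneous strong S-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Vega and Kunen proved that the continuum hypothesis yields a first countable, zero-dimensional, compact, homogeneous strong S-space. We give a short proof that uses only elementary general topology. One recursive formula produces countable subsets of the Cantor set that eventually capture all nearby points of any given sequence of finite sets. This single one-dimensional condition makes every finite power hereditarily separable.

## 1. Introduction

A space is *hereditarily separable* (HS) if all its subspaces are separable. An *S-space* is a regular Hausdorff HS space with a non-Lindelöf subspace. It is *strong* if all its positive finite powers are S-spaces. A space is *homogeneous* if its autohomeomorphisms act transitively on it.

**Theorem** (de la Vega and Kunen [1]). *Assume CH. There is a first countable, zero-dimensional, compact, homogeneous strong S-space.*

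### Previous work

The proof in [1] has three stages.

1. The topology $\rho$ of the Cantor set is refined to a locally compact strong S-space topology $\tau$. This simplifies Kunen's construction in [8] and refers to Juhász, Kunen and Rudin [4] for the successor step. The recursion lists the countable subsets of all finite powers and meets requirements that depend on the topology built so far. The verification sorts the coordinates and passes through the mixed topologies $\tau^{n-1}\times\rho$.
2. The space is compactified by a generalized Aleksandrov duplicate.
3. The countable power of the result is homogeneous by the theorem of Dow and Pearl [2].

As noted in [1], a special case due to Motorov [7] suffices for stage 3. Short proofs of Motorov's results are given by Medini [6]. For stage 1, Todorčević [9, Chapter 2] constructed a locally compact strong S-space from the weaker hypothesis $\mathfrak b=\aleph_1$. The simplest earlier proof of the Theorem that I know is that of [1], with stage 3 taken from [6].

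### What is new

The simplification comes from condition (c) of Lemma 1. The earlier recursion keeps tuples in the *closures* of prescribed sets. This cannot be checked one coordinate at a time, so that recursion has to anticipate the powers. Condition (c) instead makes prescribed sequences *converge*, and convergence can be checked coordinatewise. Since the Cantor set is totally bounded, sequences drawn from finite nets are enough. This has three consequences.

- There is no recursion of topologies. All requirements are fixed in advance, none mentions a power, and the recursion is the single formula (1).
- Hereditary separability is proved directly in the compact space. We need no mixed topologies, no sorting of coordinates, no lemma on closures and projections, and no lemma on products with second countable spaces.
- Each point has an explicit neighbourhood base, from which compactness is immediate.

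The shape of the space is not new. Assembling neighbourhoods from pieces of earlier ones comes from [4], and a recursion of the same kind as (1) is used in [9]. The two-level space is an instance of the duplicate in [1]. Lemma 4 is a variant of Motorov's argument as presented in [6].

Section 2 contains the whole proof and uses no result from these sources. Section 3 contains two complements that are not needed for the construction.

## 2. The proof

Let $C=2^\omega$. For $x\in C$ and $k<\omega$, put
$$[x]_k=\{y\in C: y{\restriction}k=x{\restriction}k\}.$$
Two subsets of $C$ *agree near* $z$ if they have the same intersection with some $[z]_k$. Using CH, fix a well-ordering $\prec$ of $C$ of type $\omega_1$.

**Lemma 1.** *There are sets $K_x\subseteq C$, for $x\in C$, with the following properties.*

*(a) The point $x$ is the $\prec$-largest element of $K_x$. In particular, $K_x$ is countable.*

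*(b) For all $x,z\in C$, the set $K_x$ agrees near $z$ with $K_z$ or with $\emptyset$.*

*(c) For every sequence $(E(k))_{k<\omega}$ of finite subsets of $C$, all but countably many $x\in C$ satisfy*
$$E(k)\cap[x]_k\subseteq K_x\quad\text{for all sufficiently large }k.$$

*Proof.* There are continuum many sequences of finite subsets of $C$, so we can list them as $(E_t)_{t\in C}$. For each $x$, fix an injection $e_x:\{t:t\prec x\}\to\omega$. The sets
$$F_x(k)=\{y\prec x:\ y\in E_t(k)\text{ for some }t\prec x\text{ with }e_x(t)\le k\}$$
are finite. Define, by recursion along $\prec$,
$$K_x=\{x\}\cup\bigcup_{k<\omega}\ \bigcup_{y\in F_x(k)}\bigl(K_y\cap[x]_k\bigr).\tag{1}$$

Property (a) is immediate by induction.

We prove (b) by induction on $x$. The case $z=x$ is trivial. Otherwise choose $m$ with $x\notin[z]_m$. Then $[x]_k$ misses $[z]_m$ if $k\ge m$, and it contains or misses $[z]_m$ if $k<m$. So by (1), $K_x$ agrees near $z$ with a finite, possibly empty, union of sets $K_y$ with $y\prec x$. Each of these agrees near $z$ with $K_z$ or with $\emptyset$, and hence so does their union.

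For (c), write $E=E_t$. All but countably many $x$ lie $\prec$-above every element of the countable set $\{t\}\cup\bigcup_kE(k)$. For such an $x$ and all $k\ge e_x(t)$, we have $E(k)\subseteq F_x(k)$. Since $y\in K_y$ for every $y$, formula (1) gives $E(k)\cap[x]_k\subseteq K_x$. ∎

Let $Z$ be the set $C\times2$, with the coarsest topology in which all the sets
$$[x]_k\times2\qquad\text{and}\qquad K_x\times\{1\}$$
are clopen. Call these sets the *generators*. They separate points, so $Z$ is Hausdorff and zero-dimensional. The points $(x,1)$ and $(x,0)$ have the decreasing clopen neighbourhoods
$$N_k(x,1)=([x]_k\cap K_x)\times\{1\},\qquad N_k(x,0)=([x]_k\times2)\setminus(K_x\times\{1\}).$$

**Lemma 2.** *The sets $N_k(p)$ form a local base at each $p\in Z$. The space $Z$ is compact, its isolated points are dense, and its subspace $C\times\{1\}$ is not Lindelöf.*

*Proof.* Let $p=(x,i)$ and let $G$ be a generator. By (b), for all large $k$ the trace of $G$ on $[x]_k\times2$ is empty, is $N_k(x,1)$, or is all of $[x]_k\times2$. So $N_k(p)$ eventually lies inside whichever of $G$ and $Z\setminus G$ contains $p$. This proves the first assertion.

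Given an open cover of $Z$, each $x\in C$ therefore has a $k$ such that $[x]_k\times2=N_k(x,0)\cup N_k(x,1)$ is covered by two of its members. Finitely many of these sets $[x]_k$ cover $C$, so $Z$ is compact.

Every $N_k(x,i)$ meets $C\times\{1\}$; for $i=0$ this holds because $K_x$ is countable. So a nonempty open set $O$ has a point $(x,1)$ with $x$ as $\prec$-small as possible. By (a), $O\cap(K_x\times\{1\})=\{(x,1)\}$, so this point is isolated.

Finally, the uncountable set $C\times\{1\}$ is covered by the countable open sets $K_x\times\{1\}$, so it is not Lindelöf. ∎

**Lemma 3.** *The space $Z^\omega$ is HS.*

*Proof.* We first show by induction that each $Z^n$ is HS, starting from the one-point space $Z^0$. Let $n\ge1$ and $A\subseteq Z^n$.

For each $k$, the sets $[x]_k\times\{i\}$ form a finite partition of $Z$. Their products form a finite partition of $Z^n$, whose members we call *$k$-cells*. Let $D_k\subseteq A$ consist of one point from each $k$-cell that meets $A$. Choose a finite set $E(k)\subseteq C$ with $D_k\subseteq(E(k)\times2)^n$. Let $B$ be the countable set of exceptional points in (c) for this sequence $E$.

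Let $A'$ be the set of points of $A$ that have some coordinate in $B\times2$. Then $A'$ is covered by countably many copies of $Z^{n-1}$, so it is separable. It remains to show that every $a\in A\setminus A'$ lies in the closure of the countable set $\bigcup_kD_k$.

Let $d_k$ be the point of $D_k$ in the $k$-cell of $a$. Fix $j<n$ and write $a(j)=(x,i)$. Then $d_k(j)=(y_k,i)$ for some $y_k\in E(k)\cap[x]_k$.

- If $i=0$, then $d_k(j)\in N_k(x,0)$ for every $k$.
- If $i=1$, then $d_k(j)\in N_k(x,1)$ for all large $k$, by (c) and because $x\notin B$.

Thus $d_k\to a$ in every coordinate, which completes the induction.

Now let $A\subseteq Z^\omega$. For each $n$, choose a countable subset of $A$ whose projection to $Z^n$ is dense in the projection of $A$. The union of these subsets is dense in $A$. ∎

Put
$$H=(2\times Z)^\omega,$$
where $2$ is discrete. By Lemma 2, $H$ is a first countable, zero-dimensional, compact Hausdorff space. Below, $\oplus$ denotes topological sum.

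**Lemma 4.** *The space $H$ is homogeneous.*

*Proof.* We first show that every nonempty clopen set $U\subseteq H$ is homeomorphic to $H$.

Since $H\cong2^\omega\times Z^\omega$, we have $H\cong H\oplus H$. By compactness, $U$ depends on only finitely many coordinates. Hence $U\cong U'\times H$ for some space $U'$, and so $U\cong U\oplus U$.

The isolated points of $2\times Z$ are dense. Fixing finitely many coordinates at suitable isolated points therefore gives a clopen copy of $H$ inside $U$. So we can write $U\cong H\oplus R$ and $H\cong U\oplus S$, and then
$$U\cong H\oplus H\oplus R\cong H\oplus U\cong U\oplus U\oplus S\cong H.$$

Now let $p,q\in H$. Since $H$ has no isolated points, there are strictly decreasing clopen local bases $(V_k)$ at $p$ and $(W_k)$ at $q$, with $V_0=W_0=H$. Map each $V_k\setminus V_{k+1}$ homeomorphically onto $W_k\setminus W_{k+1}$, and send $p$ to $q$. This bijection restricts to a homeomorphism from $H\setminus\{p\}$ onto $H\setminus\{q\}$, and it carries each $V_k$ onto $W_k$. So it is an autohomeomorphism of $H$. ∎

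*Proof of the Theorem.* It remains to check that $H$ is a strong S-space. It embeds in $(Z\times Z)^\omega\cong Z^\omega$, so it is HS by Lemma 3. It contains a copy of $Z$, so it has a non-Lindelöf subspace by Lemma 2. Finally, $H^n\cong H$ for every $n\ge1$. ∎

## 3. Complements

### First countability is necessary

The statement in [1] remarks that under CH any compact homogeneous HS space $Y$ must be first countable. We recall the reason given there.

A compact Hausdorff HS space has countable $\pi$-weight (Šapirovskiĭ; see [3]). A homogeneous Hausdorff space of countable $\pi$-weight has size at most $2^{\aleph_0}$ (van Douwen [10]). A nonempty compact Hausdorff space of size less than $2^{\aleph_1}$ has a point of countable character (Čech and Pospíšil; see [3]). Under CH, these results give $Y$ a point of countable character. By homogeneity, $Y$ is first countable.

### The same proof works from $\mathfrak b=\aleph_1$

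This version of the Theorem can also be obtained by combining [9] with [1], so I do not claim the statement as new. In our proof the main change is the choice of the sets $F_x(k)$, which is now modelled on [9].

Assume $\mathfrak b=\aleph_1$, and fix the following.

- A set $X=\{x_\alpha:\alpha<\omega_1\}\subseteq C$, listed without repetition, that meets every $[x]_k$ in an uncountable set. Order $X$ by the indices.
- Strictly increasing functions $f_\alpha\in\omega^\omega$, for $\alpha<\omega_1$, forming an increasing unbounded sequence under eventual domination.
- Injections $e_\alpha:\alpha\to\omega$ such that $e_\alpha{\restriction}\delta$ and $e_\delta$ differ at only finitely many points whenever $\delta<\alpha<\omega_1$. These exist in ZFC by the standard construction of an Aronszajn tree [5, Chapter II, §5].

Put
$$F_{x_\alpha}(k)=\{x_\xi:\xi<\alpha,\ e_\alpha(\xi)\le f_\alpha(k)\}.$$
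Define $K_x$ by (1) for $x\in X$, and let $K_x=\emptyset$ for $x\in C\setminus X$. As before, (a) holds for $x\in X$ and (b) holds for all $x,z\in C$. In place of (c) we have the following.

*(c′) For every sequence $E$ of finite subsets of $X$, there is an infinite set $I\subseteq\omega$ such that all but countably many $x\in X$ satisfy $E(k)\cap[x]_k\subseteq K_x$ for all large $k\in I$.*

To prove this, choose $\delta<\omega_1$ above the indices of all points of $\bigcup_kE(k)$. Choose $h\in\omega^\omega$ with $e_\delta(\xi)\le h(k)$ whenever $x_\xi\in E(k)$. By unboundedness, there is $\gamma>\delta$ for which $I=\{k:h(k)\le f_\gamma(k)\}$ is infinite.

Let $\alpha>\gamma$. There is a constant $c$ with $e_\alpha(\xi)\le\max\{c,e_\delta(\xi)\}$ for all $\xi<\delta$. For large $k\in I$ we have $\max\{c,h(k)\}\le f_\alpha(k)$, and hence $E(k)\subseteq F_{x_\alpha}(k)$. Now (1) gives (c′).

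Let $Z=(C\times\{0\})\cup(X\times\{1\})$, and intersect the generators and the sets $N_k(x,i)$ with $Z$. The proof of Lemma 2 applies with $X\times\{1\}$ in place of $C\times\{1\}$. In Lemma 3, apply (c′) to the sets $E(k)\cap X$; then $d_k\to a$ along $I$, which is enough. Lemma 4 and the final step are unchanged.
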